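\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\tP}{\tilde{P}}
\DeclareMathOperator*{\Res}{Res}

\newtheorem*{ithm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Bispectral duality for wreath Macdonald operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

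\begin{abstract}
We construct the wreath analogue of the Noumi--Shiraishi function. It is an explicit multiple basic hypergeometric series in colored position variables and colored spectral variables. We prove that it is an eigenfunction of the wreath Macdonald operators, that it is unchanged when the two sets of variables are exchanged, and that it specializes to the wreath Macdonald $P$-polynomials. It follows that the wreath Pieri rules are the wreath Macdonald operators acting on the spectral variables.
\end{abstract}
\maketitle

\section{Introduction}
The \textit{Macdonald polynomials} $P_\la(x_1,\ldots,x_N;q,t)$ satisfy difference equations in two sets of variables \cite{Mac}. The Macdonald operators shift the \textit{position variables} $x_a$, with eigenvalues the elementary symmetric polynomials in the \textit{spectral variables} $s_a=q^{\la_a}t^{N-a}$. The Pieri rules shift the $s_a$, with eigenvalues the elementary symmetric polynomials in the $x_a$. Noumi and Shiraishi \cite{NS} accounted for both by a single explicit series $f_N(x|s)$, which reduces to a multiple of $P_\la$ at $s_a=q^{\la_a}t^{N-a}$ and satisfies
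\begin{equation}\label{Old}
f_N(x|s)=f_N(s|x).
\end{equation}

Now fix $r\ge1$ and give each variable a \textit{color} in $I=\{0,\ldots,r-1\}$, with $N_i$ variables of color $i$. Haiman's \textit{wreath} Macdonald polynomials \cite{H} are symmetric in the variables of each color. Orr, Shimozono, and Wen \cite{OSW} found difference-permutation operators $D_{p,n}$, of color $p\in I$ and degree $n$, which have these polynomials as eigenfunctions. In \cite[\S1.2]{OSW} they posed the problem of establishing the wreath analogue of the symmetry \eqref{Old}, and they gave evidence that their operators, written in the spectral variables, should be the Pieri rules. We solve this problem by writing down the wreath analogue of $f_N$.

Put
\[
Q=q^r,\qquad \tau=t/q,\qquad (u)_n=\prod_{l=0}^{n-1}(1-Q^lu),\qquad i^*=r-1-i.
\]
A \textit{colored alphabet} is a sequence $X=(x_a,c_a)_a$ of variables $x_a$ with colors $c_a\in I$. We write $X^{(i)}$ for its variables of color $i$. The variables of color $i$ in \cite{OSW} are our $q^iX^{(i)}$. We take two alphabets $X=(x_a,c_a)$ and $S=(s_a,d_a)$, indexed by $1\le a\le N$, such that the sequence $j_a:=d_a^*$ is a permutation of $(c_a)$. This condition is symmetric in $X$ and $S$.

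Let $X$ be indexed by $k\le a\le N$, and let $Z=(z_b,c'_b)$ be indexed by $k<b\le N$. We write $X\to_jZ$ if $z_b=Q^{n_b}x_b$ with $n_b\in\Z_{\ge0}$, and the colors of $Z$ are those of $X$, in any order, with one $j$ removed. In this case set
\begin{equation}\label{Weight}
\begin{aligned}
w_j(X,Z):={}&\frac{\prod_{c_a>j}(-x_a)}{\prod_{c'_b\ge j}z_b}\,
\prod_{b>k}\frac{z_b}{x_k}\frac{(Qz_b/x_k)_\infty}{(\tau^{-1}z_b/x_k)_\infty}\,
\prod_{a,b>k}\frac{(\tau Qx_a/z_b)_{n_a}}{(x_a/z_b)_{n_a}}\\
&\times\frac{\prod_{a\ge k,\,b>k}\eps_{c_a,c'_b}(x_a/z_b)}{\prod_{b\ne b'}\eps_{c'_b,c'_{b'}}(z_b/z_{b'})},
\qquad\qquad
\eps_{c,c'}(u):=\begin{cases}1-\tau u&c<c'\\1&c=c'\\1-u&c>c'.\end{cases}
\end{aligned}
\end{equation}
The \textit{wreath Noumi--Shiraishi function} is
\begin{equation}\label{Series}
F(X|S):=E(X|S)\,\Theta(S)\sum\ \prod_{k=1}^{N-1}w_{j_k}(X_k,X_{k+1})\prod_{k<b}\left(\tau^{b-N}\frac{s_b}{s_k}\right)^{n_{k,b}}.
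\end{equation}
The sum is over all sequences $X=X_1\to_{j_1}X_2\to_{j_2}\cdots\to_{j_{N-1}}X_N$, and $n_{k,b}$ are the exponents in the $k$th step. The prefactors are
\begin{align*}
E(X|S)&:=\prod_{a=1}^N\sE(\tau^{a-N}x_a,\tau^{a-N}s_a),\qquad \sE(x,s):=\exp\left(\frac{\log x\log s}{\log Q}\right),\\
\Theta(S)&:=\prod_{d_a<d_b}(\tau^{-1}s_b-s_a)\prod_{a<b}\frac1{s_a}\frac{(\tau Qs_b/s_a)_\infty}{(\tau^{-1}s_b/s_a)_\infty}.
\end{align*}
We expand \eqref{Series} in the ratios $x_{a+1}/x_a$ and $s_{a+1}/s_a$.

\begin{ithm}[see Theorems \ref{EigenThm}, \ref{DualThm}, and \ref{SpecThm}]
For all $r\ge1$ and all $N_0,\ldots,N_{r-1}\ge0$,
\[
D_{p,1}(X)F(X|S)=e_1\big[q^{p^*}S^{(p^*)}\big]F(X|S)\qquad\text{and}\qquad F(X|S)=F(S|X).
\]
In the setting of \cite{OSW}, where $r\ge3$ and $r$ divides $N$, the eigenfunction equation holds for every $D_{p,n}$, with $e_n$ in place of $e_1$. Moreover, at the spectral alphabet $S_\la$ of a partition, $F(X|S_\la)$ is an explicit nonzero multiple of the wreath Macdonald polynomial $P_\la$.
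\end{ithm}

\noindent
The symmetry is not visible in \eqref{Series}: the summands are products in the $x$-variables and monomials in the $s$-variables. For $N=2$ it is Heine's transformation (Example \ref{Heine}). For $r=1$ we recover \eqref{Old}. When every $N_i=1$, formula \eqref{Series} is a series for the joint eigenfunctions of the Cherednik operators.

\subsection{Pieri rules}
Combining the two displayed equations shows that $F$ is also an eigenfunction in $S$. Specializing $S$, we obtain the rule anticipated in \cite{OSW}. For an explicit multiple $\tP_\la$ of $P_\la$,
\[
e_n\big[q^{p^*}X^{(p^*)}\big]\,\tP_\la=D_{p,n}(S)\,\tP_\la ,
\]
where $D_{p,n}(S)$ moves the partition through its spectral alphabet (Theorem \ref{PieriThm}). The evaluation duality follows in a few lines.

\subsection{Relation to earlier work}
The closest result is due to Romero and Wen \cite{RW1}. For $r\ge3$ they proved the evaluation duality and evaluation formulas. They also gave a self-dual solution of the bispectral problem, an analogue of Cherednik's global spherical function, as a series built from the wreath Macdonald polynomials themselves. The function \eqref{Series} is of the other classical kind. It is asymptotically free, its terms are explicit products, and its definition does not involve the polynomials. Pieri coefficients have been expressed through shuffle elements in \cite{Wen} and through sums over tableaux in \cite{RW2}. Our proofs do not use these three papers.

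Building eigenfunctions by iterated Jackson sums against a Cauchy kernel is a standard method \cite{NS}, and sums of this kind solve the quantum Knizhnik--Zamolodchikov equations \cite{Mi,TV}. When every $N_i=1$, our kernel is essentially that of Mimachi and Noumi \cite{MN}. In that case the existence of a self-dual formal eigenfunction is due to van Meer and Stokman \cite{vMS}, and we use their mechanism, Cherednik's duality anti-involution. Two further identities handle arbitrary colors. One is a kernel identity for the wreath operators (Proposition \ref{KernelProp}). The other says that \eqref{Series} is compatible with merging two adjacent colors (Lemma \ref{MergeLem}).

The statements about $P_\la$ and about $D_{p,n}$ for $n>1$ use the main theorem of \cite{OSW}, which is why they require $r\ge3$. We do not address the interpretation by traces of intertwiners that is also suggested there.

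\subsection{Outline}
Section \ref{Colored} rewrites the first order operators and proves that formal eigenfunctions are unique. Section \ref{Jackson} proves the kernel identity and the eigenfunction equation. Section \ref{Duality} proves the symmetry. Section \ref{Polys} specializes to partitions and derives the Pieri rules.

\section{Colored alphabets}\label{Colored}
We take $q,t\in\C$ algebraically independent over $\Q$, with $|q|<1$. In Sections \ref{Colored}--\ref{Duality} only $Q$ and $\tau$ matter, and we keep them fixed when the number of colors changes. Subscripts that are colors are read modulo $r$, but colors are compared as elements of $\{0,\ldots,r-1\}$.

\subsection{Chains}
Given a sequence $y=(y_i)_{i\in I}$, write
\[
y_i^-:=y_{i-1}\quad(i\neq0),\qquad y_0^-:=Qy_{r-1}.
\]
We call $y$ a \textit{$p$-chain} of $X$ if $y_p\in X^{(p)}$ and $y_i\in X^{(i)}\cup\{y_i^-\}$ for $i\ne p$. Thus a variable leaves color $p$ and travels once around the colors. At each color it either passes or trades places with a resident variable. The resulting alphabet $X_y$ is obtained by adding $y_i^-$ to $X^{(i)}$ and then removing $y_i$, for each $i$. Every variable keeps its index $a$, and exactly one variable is multiplied by $Q$. Define
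\begin{gather*}
(D_pf)(X):=\sum_{p\text{-chains }y}\omega_p(X,y)f(X_y),\\
\omega_p(X,y):=\frac{y_{r-1}}{y_p}\prod_{x\in X^{(p)}\setminus\{y_p\}}\frac{\tau y_p^--x}{y_p-x}\ \prod_{i\ne p}\ \prod_{x\in X_y^{(i)}}\frac{\tau y_i^--x}{y_i-x}.
\end{gather*}

The $p$-chains are the shift patterns containing $p$ of \cite{OSW}, the $q^iy_i$ are their gap labels, and $X\mapsto X_y$ is their cyclic-shift operator. Their formula for $D_{p,1}$ has a separate factor for each color $i\ne p$ of the pattern. Together with one power of $1-q/t$, that factor is our factor with $x=y_i^-$. Hence
\begin{equation}\label{Compare}
D_{p,1}=q^{p^*}D_p .
\end{equation}

\subsection{Formal functions}
Let $\cA$ be the ring of power series in the $x_{a+1}/x_a$ and $s_{a+1}/s_a$, with all $x_a^{\pm1}$ and $s_a^{\pm1}$ adjoined. We treat $\sE$ as a symmetric symbol satisfying $\sE(Qx,s)=s\,\sE(x,s)$. A \textit{formal function} assigns an element of $E\cA$ to each pair of colorings of $X$ and $S$ with the given numbers of colors. The operators $D_p$ act on formal functions, in either alphabet. Set
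\[
V(X):=\prod_{a<b,\ c_a=c_b}(x_a-x_b).
\]

For a formal function $f$, we expand $V(X)f/E$ in monomials $x^\mu$ for each coloring $c$ of $X$. Order the pairs $(\mu,c)$ first by the height $\sum_aa\mu_a$ and then lexicographically in $c$.

\begin{lem}\label{TriLem}
The $(\mu,c)$-coefficient of $D_pf$ is $\sum_{c_a=p}Q^{\mu_a}s_a$ times the $(\mu,c)$-coefficient of $f$, plus a finite combination of lower coefficients of $f$. The entries of this combination are polynomials in $s$.
\end{lem}

\begin{proof}
We have
\[
\omega_p(X,y)\frac{V(X)}{V(X_y)}=\pm\prod_{i\in I}\ \prod_{x\in X^{(i)}\setminus\{y_i\}}\frac{\tau y_i^--x}{y_i^--x}
\prod_{\substack{i>p\\y_i\ne y_i^-}}\frac{(\tau-1)y_i}{y_i-y_i^-}
\prod_{\substack{i<p\\y_i\ne y_i^-}}\frac{(\tau-1)y_i^-}{y_i-y_i^-},
\]
and each factor is a power series in the $x_{a+1}/x_a$.

If the chain moves only $x_a$, the sign is $+$ and the constant term is $\tau^{N-a}$. The shift multiplies $Ex^\mu$ by $Q^{\mu_a}\tau^{a-N}s_a$. This gives the diagonal entry.

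If the chain moves several variables, the constant term vanishes unless the index of the traveling variable decreases at each trade with $i>p$ and increases at each trade with $i<p$. In that case the moved variable of least index is $y_{r-1}$. Its color is at least $p$ before the move and at most $p$ after it, and it is not $p$ both times. So the coloring of $X_y$ is lexicographically lower than that of $X$.
\end{proof}

Consider the equations
\begin{equation}\label{Eigen}
D_pf=\Big(\sum_{j_a=p}s_a\Big)f\qquad(p\in I).
\end{equation}
Call $S$ \textit{nonresonant} if for every $(\mu,c)\ne(0,j)$ there is a $p$ with $\sum_{c_a=p}Q^{\mu_a}s_a\ne\sum_{j_a=p}s_a$. This holds when the $s_a$ are independent variables. It also holds at the \textit{lattice points}, where $s_a\in\tau^{N-a}Q^\Z$, because the powers of $\tau$ are distinct. Lemma \ref{TriLem} gives:

\begin{cor}\label{Unique}
If $S$ is nonresonant, the lowest term of a nonzero solution of \eqref{Eigen} is at $(0,j)$. In particular, a solution is determined by its $(0,j)$-coefficient.
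\end{cor}

\section{Jackson sums}\label{Jackson}
Write $G=F/\Theta$, and let $S'$ be $S$ without its first variable. Formula \eqref{Series} is equivalent to the recursion
\begin{equation}\label{Rec}
G(X|S)=\sum_{X\to_{j_1}Z}L(X,Z)\,G(Z|S'),\qquad L(X,Z):=\sE(\tau^{1-N}x_1,\tau^{1-N}s_1)\,s_1^{-\sum_bn_b}\,w_{j_1}(X,Z),
\end{equation}
with $G=E$ for $N=1$.

\subsection{Regularity}
\begin{lem}\label{RegLem}
Let $X\to_jZ$ and $w_j(X,Z)\neq0$. Then $V(X)w_j(X,Z)/V(Z)$ is a power series in the $x_{a+1}/x_a$. For $1\le l\le N$ put
\[
\delta_i(l):=\#\{a\le l: c_a=i\}-\#\{b\le l: c'_b=i\}.
\]
The constant term is nonzero only if, for all $l$, we have $\delta_i(l)\in\{0,1\}$ for $i\ge j$ and $\delta_i(l)\in\{0,-1\}$ for $i<j$.
\end{lem}

\begin{proof}
The expression is a monomial times a unit, so we compute the degree of this monomial in $x_1,\ldots,x_l$. Let $\alpha_i$ and $\beta_i$ be the two counts in $\delta_i=\alpha_i-\beta_i$, and let $N'_i=|Z^{(i)}|$. The Pochhammer ratios are units. Since $\sum_i\delta_i=1$, the $\eps$'s and $\prod_bz_b/x_1$ together contribute $-\sum_i\delta_i(N_i'-\beta_i)$. The first fraction in \eqref{Weight} contributes $\sum_{i>j}\alpha_i-\sum_{i\ge j}\beta_i$. The ratio $V(X)/V(Z)$ contributes
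\[
\sum_i\left[\binom{\alpha_i}2+\alpha_i(N_i-\alpha_i)-\binom{\beta_i}2-\beta_i(N'_i-\beta_i)\right].
\]
The total is
\[
-\sum_{i\ge j}\binom{\delta_i}2-\sum_{i<j}\binom{\delta_i+1}2 .
\]
It is at most $0$, it vanishes for $l=N$, and it vanishes in general exactly under the stated condition.
\end{proof}

Hence $V(X)V(S)F/E$ is a power series in the ratios $x_{a+1}/x_a$ and $s_{a+1}/s_a$. In particular $F$ is a formal function.

\subsection{The kernel identity}
Let $Z=(z_b,c'_b)_{b\ge2}$ now consist of independent variables, whose colors are those of $X$ with one $j$ removed. Define
\begin{gather*}
k_{c,c'}(u):=\eps_{c,c'}(u)\frac{(\tau Qu)_\infty}{(u)_\infty},\qquad
K(X,Z):=\prod_{a,b}k_{c_a,c'_b}(x_a/z_b),\qquad
\Delta(Z):=\prod_{b\ne b'}k_{c'_b,c'_{b'}}(z_b/z_{b'}),\\
\cW(X,Z):=\frac{\prod_{c_a>j}(-x_a)}{\prod_{c'_b\ge j}z_b}\,\frac{K(X,Z)}{\Delta(Z)}.
\end{gather*}

\begin{rem}
Give $q$ and $t$ color $1$, and let $U=q^{c-c'}u$ have color $c-c'$. Then $k_{c,c'}(u)$ consists of the factors of color $0$ in Macdonald's kernel $(tU;q)_\infty/(U;q)_\infty$. So, up to monomials, the summand of \eqref{Series} is the $\Z/r\Z$-invariant part of the summand for $r=1$.
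\end{rem}

\begin{prop}\label{KernelProp}
For every $p\in I$,
\begin{equation}\label{Kernel}
\sum_y\omega_p(X,y)\,\cW(X_y,Z)=\delta_{p,j}\,\cW(X,Z)+\tau\sum_{(Y,v)}\cW(X,Y)\,\omega_p(Y,v),
\end{equation}
where the last sum is over alphabets $Y$ and $p$-chains $v$ of $Y$ such that $Y_v=Z$.
\end{prop}

The pairs $(Y,v)$ are found by running a chain backwards. Choose $v_p^-\in Z^{(p)}$, which determines $v_{p-1}$. Then choose $v_i^-\in Z^{(i)}\cup\{v_i\}$ for $i=p-1,\ldots,p+1$ in turn. The proof of the proposition occupies \ref{Step1} and \ref{Step2}.

\subsubsection{Rational form}\label{Step1}
Move one variable $y$ of color $i-1$ to color $i$, where it becomes $y^-$. By inspection of $k_{c,c'}$, this multiplies $K(X,Z)$ by $\prod_{z\in Z^{(i-1)}}(1-y/z)\big/\prod_{z\in Z^{(i)}}(1-\tau y^-/z)$. The same move of a variable $v$ of the second alphabet multiplies $K$ by $\prod_{x\in X^{(i-1)}}(1-\tau x/v)\big/\prod_{x\in X^{(i)}}(1-x/v^-)$. A chain consists of $r$ such moves, so
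\[
\frac{K(X_y,Z)}{K(X,Z)}=\prod_i\prod_{z\in Z^{(i)}}\frac{y_i-z}{\tau y_i^--z},\qquad
\frac{K(X,Z)}{K(X,Y)}=\prod_i\prod_{x\in X^{(i)}}\frac{1-\tau x/v_i}{1-x/v_i^-}.
\]
Apply both formulas to $K(\zeta Y,Y)$, whose diagonal factors do not depend on the colors, and let $\zeta\to1$. This gives
\[
\frac{\Delta(Z)}{\Delta(Y)}=\prod_i\ \prod_{z\in Z^{(i)}}\frac{v_i-z}{\tau v_i^--z}\prod_{z\in Y^{(i)}}\frac{1-\tau z/v_i}{1-z/v_i^-}.
\]
The monomial in $\cW$ is multiplied by $y_j/y_{r-1}$ when $X$ is replaced with $X_y$. It is multiplied by $v_j^-/v_{r-1}$ when $Z$ is replaced with $Y$. Using $|Y^{(i)}|=|X^{(i)}|-\delta_{i,j}$, we obtain
\begin{equation}\label{Adjoint}
\tau\frac{\cW(X,Y)\,\omega_p(Y,v)}{\cW(X,Z)}=\frac{v_j}{v_p}\,\frac{v_p-v_p^-}{(\tau-1)v_p^-}\prod_i\ \prod_{z\in Y^{(i)}}\frac{v_i/\tau-z}{v_i^--z}\prod_{x\in X^{(i)}}\frac{v_i^--x}{v_i/\tau-x}.
\end{equation}

Let $\kappa_i=1$ for $i=p+1,\ldots,j$ in cyclic order, and let $\kappa_i=0$ otherwise. (All $\kappa_i$ vanish if $j=p$.) Then $y_j/y_p=Q'\prod_i(y_i/y_i^-)^{\kappa_i}$, where $Q'=Q$ if $j<p$ and $Q'=1$ otherwise. Put
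\begin{align*}
\phi_i(w)&:=\frac{\prod_{z\in Z^{(i)}}(w-z)}{\prod_{x\in X^{(i)}}(w-x)},\\
A_i(a,y)&:=\Res_{w=y}\left(\frac wa\right)^{\kappa_i}\frac{(1-\tau)a}{(w-a)(w-\tau a)}\frac{\phi_i(w)}{\phi_i(\tau a)}&&(y\in X^{(i)}\cup\{a\}),\\
B_i(z,b)&:=\Res_{w=z}\left(\frac bw\right)^{\kappa_i}\frac{(1-\tau^{-1})b}{(w-b)(w-b/\tau)}\frac{\phi_i(b/\tau)}{\phi_i(w)}&&(z\in Z^{(i)}\cup\{b\}).
\end{align*}
Here $\phi_i$ has degree $0$ for $i\ne j$ and degree $-1$ for $i=j$. After division by $Q'\,\cW(X,Z)$, equation \eqref{Kernel} reads $\Sigma_X=\delta_{p,j}+\Sigma_Z$, where
\begin{align*}
\Sigma_X&=\sum_y\frac{\Res_{y_p}\phi_p}{(\tau y_p^--y_p)\,\phi_p(\tau y_p^-)}\prod_{i\ne p}A_i(y_i^-,y_i),\\
\Sigma_Z&=\sum_v\frac{v_p\,\phi_p(v_p/\tau)\Res_{v_p^-}(1/\phi_p)}{v_p^-(v_p-\tau v_p^-)}\prod_{i\ne p}B_i(v_i^-,v_i).
\end{align*}

\subsubsection{Passing from one chain to the other}\label{Step2}
Let $C(y,v)=v/(v-\tau y)$. For $i\ne p$ we claim that
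\begin{equation}\label{Local}
\sum_yA_i(a,y)\,C(y,b)=\sum_zB_i(z,b)\,C(a,z).
\end{equation}
On each side, the rational function of $w$ whose residues are summed is $O(w^{-2})$ at infinity. Here we use that $\kappa_j=1$ when $j\ne p$. Its only other poles are $w=\tau a$ and $w=b/\tau$. By the residue theorem, both sides equal
\[
\frac{\tau^{\kappa_i}b}{b-\tau^2a}+\frac{(1-\tau)\,b^{1+\kappa_i}(\tau a)^{1-\kappa_i}}{(b-\tau a)(b-\tau^2a)}\,\frac{\phi_i(b/\tau)}{\phi_i(\tau a)}.
\]

For $k=p,p+1,\ldots,p-1$, consider the mixed sum
\[
\Sigma_k:=\sum\frac{\Res_{y_p}\phi_p\cdot\Res_{v_p^-}(1/\phi_p)}{v_p^-(v_p^--y_p)}\prod_{i=p+1}^{k}A_i(y_i^-,y_i)\cdot C(y_k,v_k)\cdot\prod_{i=k+1}^{p-1}B_i(v_i^-,v_i).
\]
It runs over the initial segments $y_p,\ldots,y_k$ of chains of $X$ and the backward segments $v_p^-,v_{p-1}^-,\ldots,v_{k+1}^-$ for $Z$. Since $C(y_{i-1},v_{i-1})=C(y_i^-,v_i^-)$, identity \eqref{Local} shows that $\Sigma_k$ does not depend on $k$.

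In $\Sigma_p$, sum over $y_p$ first. Because $\phi_p(v_p^-)=0$, the only other pole is $y_p=v_p/\tau$, and the residue theorem gives $\Sigma_p=-\Sigma_Z$.

In $\Sigma_{p-1}$, sum over $v_p^-$ first. Because $1/\phi_p$ vanishes at $y_p$,
\[
\sum_{z\in Z^{(p)}}\Res_{w=z}\frac{1}{\phi_p(w)(w-y_p)(w-\tau y_p^-)}=\delta_{p,j}-\frac1{(\tau y_p^--y_p)\,\phi_p(\tau y_p^-)},
\]
where $\delta_{p,j}$ comes from infinity. If $p=j$, the residue theorem also gives $\sum_yA_i(a,y)=1$ and $\sum_y\Res_y\phi_p=1$. Therefore $\Sigma_{p-1}=\delta_{p,j}-\Sigma_X$. This proves Proposition \ref{KernelProp}.\qed

\subsection{Eigenfunction equation}
\begin{thm}\label{EigenThm}
The function $F(X|S)$ satisfies \eqref{Eigen}.
\end{thm}

\begin{proof}
The case $N=1$ is clear. For the inductive step, let $j=j_1$ and take the iterated residue of \eqref{Kernel} at $z_b=Q^{n_b}x_b$, for $b\ge2$, with respect to $\prod_b dz_b/z_b$. The coefficients $\omega_p$ are regular there, since their denominators involve two distinct indices. The residue of $\cW(X,Z)$ is zero if some $n_b<0$. Otherwise it is a constant, independent of $X$ and $Z$, times
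\[
w_j(X,Z)\prod_{b}g(x_1/z_b),\qquad g(u):=u\,\frac{(\tau Qu)_\infty(\tau^{-1}u^{-1})_\infty}{(u)_\infty(Qu^{-1})_\infty}.
\]
We have $g(Qu)=\tau^{-1}g(u)$. So $L(X,Z)$ is this residue times a factor that does not depend on the colors. That factor is multiplied by $s_1$ when any one $x_a$ is multiplied by $Q$, and by $(\tau s_1)^{-1}$ when any one $z_b$ is. Each chain multiplies exactly one variable by $Q$. With $L=0$ when some $n_b<0$, equation \eqref{Kernel} becomes
\[
\sum_y\omega_p(X,y)L(X_y,Z)=\delta_{p,j}\,s_1L(X,Z)+\sum_{(Y,v)}L(X,Y)\,\omega_p(Y,v).
\]
Multiply by $G(Z|S')$ and sum over $Z$. The sums converge in the ratios $s_b/s_1$. The last term produces $D_p$ applied to $G(\,\cdot\,|S')$, and the theorem follows by induction.
\end{proof}

\subsection{Leading terms}
Define
\[
\eta(X):=\prod_{\substack{a<b\\c_a<c_b}}\frac{(Qx_b/x_a)_\infty}{(\tau^{-1}Qx_b/x_a)_\infty}\prod_{\substack{a<b\\c_a\ge c_b}}\frac{(x_b/x_a)_\infty}{(\tau^{-1}x_b/x_a)_\infty}.
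\]

\begin{lem}\label{LeadLem}
Suppose that $c_a=j_a$ for all $a$. The constant term of $V(X)V(S)F/E$ in the $x$-ratios is $\eta(S)$, and its constant term in the $s$-ratios is $\eta(X)$.
\end{lem}

\begin{proof}
We use \eqref{Rec} and induction, and write $j'=(j_2,\ldots,j_N)$.

Take first the constant term in $x$. By Corollary \ref{Unique}, colorings $c'<j'$ of $Z$ do not contribute. Suppose $c'>j'$, and let $l$ be the first index at which they differ. Then $\delta_{j_l}(l)\ge1$, so Lemma \ref{RegLem} requires $j_l\ge j_1$. But then $c'_l>j_1$ and $\delta_{c'_l}(l)=-1$, which the lemma excludes. So $c'=j'$.

The constant term now factors over $b\ge2$. With $n=n_b$, the factors are as follows.
\begin{itemize}
\item The diagonal Pochhammer ratio is $(\tau Q)^n(\tau^{-1})_n/(Q)_n$.
\item Each $b'>b$ gives $(\tau Q)^n$ from a Pochhammer ratio, and $Q^{-n}$ from either the $\eps$'s or $V(X)/V(Z)$. These cancel the power of $\tau$ in $(\tau^{b-N}s_b/s_1)^n$.
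\item The remaining factors give $-1$, $1$, or $\tau Q^{-n}$, according as $j_b<j_1$, $j_b=j_1$, or $j_b>j_1$.
\end{itemize}
Put $u=s_b/s_1$. By the $Q$-binomial theorem, the sum over $n$ is, in these three cases,
\[
-\frac{(Qu)_\infty}{(\tau Qu)_\infty},\qquad\frac{(Qu)_\infty}{(\tau Qu)_\infty},\qquad\tau\frac{(u)_\infty}{(\tau u)_\infty}.
\]
The factor of $V(S)\Theta(S)$ for the pair $(1,b)$ is $(\tau Qu)_\infty/(\tau^{-1}u)_\infty$ times, respectively,
\begin{equation}\label{ThetaPair}
\tau^{-1}u-1,\qquad 1-u,\qquad\tau^{-1}-u.
\end{equation}
In each case the product is the corresponding factor of $\eta(S)$.

For the constant term in $s$, all $n_b=0$. Since $\eps_{c,c'}(1)=0$ for $c>c'$, we need $c'_b\ge c_b$ for every $b$, and this forces $c'=j'$. The factor of $V(X)w_{j_1}(X,Z)/V(Z)$ for the pair $(1,b)$ is then the corresponding factor of $\eta(X)$ times $-1$, $1$, or $\tau$, in the same three cases. These constants cancel the values of \eqref{ThetaPair} at $u=0$.
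\end{proof}

\begin{cor}\label{Monic}
We have $F(X|S)=\eta(S)V(S)^{-1}\Psi(X|S)$, where $\Psi$ is the solution of \eqref{Eigen} with $(0,j)$-coefficient $1$. The coefficients of $\Psi$ are rational functions of $s$ that are regular at every lattice point.
\end{cor}

\begin{proof}
The first statement combines Theorem \ref{EigenThm} and Lemma \ref{LeadLem}. For the second, fix a lattice point and induct on $(\mu,c)$ using Lemma \ref{TriLem}. At each step, use a color $p$ that witnesses nonresonance at this point.
\end{proof}

\section{Duality}\label{Duality}

\subsection{One variable of each color}
Let $r=N$ and $N_i=1$ for all $i$. Write $x^{(i)}$ for the variable of color $i$ and $\sX_i$ for multiplication by it. Let $\sigma_i$ exchange the colors $i-1$ and $i$. Let $X^\pi$ be obtained from $X$ by raising all colors by one and multiplying the variable that passes from $N-1$ to $0$ by $Q$. Set $(\pi f)(X)=f(X^\pi)$ and
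\[
\sT_i:=\frac{\tau x^{(i-1)}-x^{(i)}}{x^{(i-1)}-x^{(i)}}\,\sigma_i+\frac{(1-\tau)x^{(i)}}{x^{(i-1)}-x^{(i)}}\quad(1\le i<N),\qquad \sR:=\sX_{N-1}\pi .
\]
These are the Demazure--Lusztig operators and the Knop--Sahi operator. The operator $\tau\sT_i^{-1}$ is given by the formula for $\sT_i$ with $x^{(i-1)}$ in place of $x^{(i)}$ in the last numerator. The two terms of $\sT_i$ are the weights of passing and trading at a color greater than $p$. Those of $\tau\sT_i^{-1}$ are the weights at a color less than $p$. Therefore
\[
D_p=\tau^p\,\sT_{p+1}\cdots\sT_{N-1}\,\pi\,\sT_1^{-1}\cdots\sT_p^{-1}
\]
is a Cherednik operator. We use the following standard relations \cite{Ch,Kn}:
\begin{gather*}
(\sT_i-\tau)(\sT_i+1)=0,\qquad \sT_i\sX_{i-1}\sT_i=\tau\sX_i,\qquad \sT_iD_i\sT_i=\tau D_{i-1},\\
D_p\sR=\sR D_{p+1}\quad(p<N-1),\qquad D_{N-1}\sR=Q\sR D_0 .
\end{gather*}
Moreover, $\sT_i$ commutes with $D_{i-1}+D_i$ and with $D_p$ for $p\ne i-1,i$.

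\begin{prop}\label{Singleton}
If all $N_i=1$, then $F(X|S)=F(S|X)$.
\end{prop}

\begin{proof}
Write $A\sim B$ if $A$ acting on $X$ and $B$ acting on $S$ have the same effect on $F$. This relation is preserved by inverses, and $A\sim B$, $A'\sim B'$ imply $AA'\sim B'B$. Theorem \ref{EigenThm} says that $D_p\sim\sX_{p^*}$.

We first show that $\sR\sim\sR$. By the relations, $\sR\Psi(X|S)$ solves \eqref{Eigen} for $S^\pi$. Comparing lowest terms gives $\sR\Psi(X|S)=s^{(N-1)}\Psi(X|S^\pi)$. Since $\eta(S^\pi)=\eta(S)$, the claim follows.

Next we show that $\sT_i\sim\sT_{N-i}$. Let $\alpha=s^{(N-i)}$ and $\beta=s^{(N-i-1)}$ be the eigenvalues of $D_{i-1}$ and $D_i$, and let $\hat S$ be $S$ with the colors of $\alpha$ and $\beta$ exchanged. By the relations,
\[
\left(\sT_i+\frac{(1-\tau)\alpha}{\alpha-\beta}\right)\Psi(X|S)
\]
solves \eqref{Eigen} for $\hat S$. Suppose that $\beta$ has smaller index than $\alpha$. The coloring $\hat\jmath$ attached to $\hat S$ is then lower than $j$, so the $(0,\hat\jmath)$-coefficient of $\Psi(X|S)$ vanishes. In the coloring $\hat\jmath$, the coefficient of $\sigma_i$ in $\sT_i$ has constant term $\tau$. So the displayed function is $\tau\Psi(X|\hat S)$. Since $\tau\eta(S)/\eta(\hat S)=(\tau\beta-\alpha)/(\beta-\alpha)$, we get
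\[
\sT_iF(X|S)=\frac{\tau\beta-\alpha}{\beta-\alpha}F(X|\hat S)+\frac{(1-\tau)\alpha}{\beta-\alpha}F(X|S).
\]
Thus $H:=\big(\sT_i(X)-\sT_{N-i}(S)\big)F$ vanishes at the coloring of $S$. The quadratic relations give
\[
\big(\sT_i(X)+\sT_{N-i}(S)+1-\tau\big)H=0 .
\]
Evaluating this at $S$ shows that $H$ also vanishes at $\hat S$. Hence $\sT_i\sim\sT_{N-i}$.

Now
\[
\sX_{N-1}=\tau^{N-1}\,\sR\,\sT_1^{-1}\cdots\sT_{N-1}^{-1}D_{N-1}^{-1}
\ \sim\ \tau^{N-1}\,\sX_0^{-1}\sT_1^{-1}\cdots\sT_{N-1}^{-1}\,\sR=\sT_1\cdots\sT_{N-1}\pi=D_0 .
\]
From $\sX_{p-1}=\tau\sT_p^{-1}\sX_p\sT_p^{-1}$ and $D_i=\tau\sT_i^{-1}D_{i-1}\sT_i^{-1}$ we conclude that $\sX_p\sim D_{p^*}$ for all $p$. In other words, $F(S|X)$ solves \eqref{Eigen}. By Lemma \ref{LeadLem} it has the same $(0,j)$-coefficient as $F(X|S)$, so the two agree by Corollary \ref{Unique}.
\end{proof}

\subsection{Merging colors}
Fix $0<k<r$. We merge the colors $k-1$ and $k$ of $X$, and correspondingly the colors $k^*$ and $k^*+1$ of $S$. This leaves $r-1$ colors. A superscript $+$ refers to the $r$ colors before merging. For a function $f$ of alphabets with $r$ colors, define
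\[
(Mf)(X):=\sum_{A\sqcup B}\frac{f(X^{A,B})}{\prod_{x\in A,\ x'\in B}(x-x')} .
\]
The sum is over the splittings of the merged class of $X$ into sets of sizes $N_{k-1}$ and $N_k$, and $X^{A,B}$ gives $A$ the lower color and $B$ the higher. The operator $M(S)$ is defined in the same way for the merged class of $S$.

\begin{lem}\label{MergeLem}
We have $M(X)G^+=G$. Equivalently,
\[
M(X)F^+(X|S)=\prod_{s\in S^{(k^*)},\ s'\in S^{(k^*+1)}}(\tau^{-1}s'-s)\cdot F(X|S),
\]
where the colors of $S$ are merged in the last factor.
\end{lem}

\begin{proof}
In \eqref{Rec}, let $j=j_1$ and let $A'$, $B'$ be the classes of colors $k-1$, $k$ of $Z$. By \eqref{Weight},
\[
\frac{w^+}{w}=m\cdot\frac{\prod_{x\in A,\,z'\in B'}(1-\tau x/z')\prod_{x'\in B,\,z\in A'}(1-x'/z)}{\prod_{z\in A',\,z'\in B'}(1-\tau z/z')(1-z'/z)},\qquad
m=\begin{cases}\prod_{x'\in B}(-x')&j=k-1\\ \prod_{z\in A'}z&j=k\\1&\text{otherwise.}\end{cases}
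\]
We claim that, for independent variables,
\begin{equation}\label{MergeId}
\sum_{A\sqcup B}\frac{w^+/w}{\prod_{x\in A,\,x'\in B}(x-x')}=\frac1{\prod_{z\in A',\,z'\in B'}(z-z')}.
\end{equation}
The left side is symmetric in the variables $A\sqcup B$ and has at most simple poles on the diagonals, so it is a polynomial in them. We have $|A'|=|A|-\delta_{j,k-1}$ and $|B'|=|B|-\delta_{j,k}$, so each term has degree at most $0$ in each of these variables. The left side is therefore independent of them. Specialize $|A'|$ of them to the elements of $A'$, and one more to $0$ if $j=k-1$. Only the term in which the specialized variables form $A$ survives, and it equals the right side. This proves \eqref{MergeId}.

Consequently $M(X)$ passes through the sum in \eqref{Rec} and becomes $M(Z)$, and $M(X)G^+=G$ follows by induction on $N$. The product in the second formula is $\Theta^+/\Theta$.
\end{proof}

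\subsection{The symmetry}
\begin{thm}\label{DualThm}
For all $r$ and all $N_0,\ldots,N_{r-1}$, we have $F(X|S)=F(S|X)$.
\end{thm}

\begin{proof}
The function $F$ depends only on the relative order of the colors that occur, so we may assume that all $N_i\ge1$. Any such coloring arises from one with all $N_i=1$ by successive merges. By Proposition \ref{Singleton}, it suffices to show that the symmetry of $F^+$ implies that of $F$.

Let $a=N_{k-1}$ and $b=N_k$. We use the standard identity, a consequence of \cite[III (1.4)]{Mac},
\[
\sum_{A\sqcup B}\ \prod_{s\in A,\ s'\in B}\frac{\tau^{-1}s'-s}{s-s'}=(-1)^{ab}\genfrac{[}{]}{0pt}{}{a+b}{a}_{\tau^{-1}},
\]
where the sum is over splittings with $\{|A|,|B|\}=\{a,b\}$ in a fixed order. With Lemma \ref{MergeLem}, it shows that $M(S)M(X)F^+$ is this constant times $F$. The constant is nonzero and symmetric in $a$ and $b$. Since $M(X)$ and $M(S)$ commute, $F$ is symmetric.
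\end{proof}

\begin{ex}\label{Heine}
Let $r=2$ and $N_0=N_1=1$. Put $u=x_2/x_1$ and $v=s_2/s_1$, and let $F_{c,d}$ denote $F/E$ in the colorings $c$ of $X$ and $d$ of $S$. With base $Q$, formula \eqref{Series} gives
\begin{align*}
F_{01,10}&=\frac{(Qu)_\infty(\tau v)_\infty}{(Qu/\tau)_\infty(v/\tau)_\infty}\,{}_2\phi_1(Qu/\tau,\,1/\tau;\,Qu;\,\tau v),\\
F_{10,01}&=\frac{(u)_\infty(\tau Qv)_\infty}{(u/\tau)_\infty(Qv/\tau)_\infty}\,{}_2\phi_1(u/\tau,\,1/\tau;\,u;\,\tau Qv),\\
F_{10,10}&=(1-\tau^{-1})\frac{(Qu)_\infty(\tau v)_\infty}{(u/\tau)_\infty(v/\tau)_\infty}\,{}_2\phi_1(u/\tau,\,Q/\tau;\,Qu;\,\tau v),\\
F_{01,01}&=Q(\tau-1)uv\,\frac{(Q^2u)_\infty(\tau Qv)_\infty}{(Qu/\tau)_\infty(Qv/\tau)_\infty}\,{}_2\phi_1(Qu/\tau,\,Q/\tau;\,Q^2u;\,\tau Qv).
\end{align*}
Theorem \ref{DualThm} says that $u\leftrightarrow v$ exchanges the first two functions and fixes the last two. Each statement is an instance of Heine's transformation \cite[(III.2)]{GR},
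\[
{}_2\phi_1(a,b;c;z)=\frac{(c/b)_\infty(bz)_\infty}{(c)_\infty(z)_\infty}\,{}_2\phi_1(abz/c,\,b;\,bz;\,c/b).
\]
\end{ex}

\section{Wreath Macdonald polynomials}\label{Polys}
In this section $r\ge3$ and $r$ divides $N$.

\subsection{Spectral alphabets}
For a partition $\la$ with at most $N$ parts, write
\[
\la_a+N-a=rm_a+d_a\quad(d_a\in I),\qquad S_\la:=(Q^{m_a}\tau^{N-a},\,d_a)_{1\le a\le N}.
\]
This is a lattice point. In the variables of \cite{OSW}, its $a$th entry is $q^{\la_a}t^{N-a}$, and $j_a=d_a^*\equiv a-\la_a-1$ modulo $r$. The $r$-core of $\la$ is compatible with $N_\bullet=(N_0,\ldots,N_{r-1})$ in the sense of \cite{OSW} exactly when $N_i$ of the $j_a$ equal $i$, for each $i$. We then call $\la$ \textit{compatible}. The $m_a$ with $j_a=i$ are the numbers $\la^{(i)}_l+N_i-l$ for $1\le l\le N_i$, where $(\la^{(i)})_{i\in I}$ is the $r$-quotient of $\la$.

Let $P_\la$ be the wreath Macdonald $P$-polynomial in the variables $q^iX^{(i)}$. We need the following facts about it.

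\begin{thm}[\cite{OSW}]\label{OSWThm}
The $P_\la$ with $\la$ compatible form a basis of the color-symmetric polynomials. Each is homogeneous, and the coefficient of the Schur product $\prod_is_{\la^{(i)}}[q^iX^{(i)}]$ in $P_\la$ is $1$. For all $p$ and $n$,
\[
D_{p,n}P_\la=e_n\big[q^{p^*}S_\la^{(p^*)}\big]P_\la .
\]
\end{thm}

By its definition in \cite{OSW}, the operator $D_{p,n}$ has the form
\[
(D_{p,n}f)(X)=\sum_{X'}\omega_{p,n}(X,X')f(X').
\]
The sum is finite, and each $X'$ is obtained from $X$ by $n$ successive chains. The coefficients are rational functions whose denominators are products of binomials in two variables with distinct indices. So $D_{p,n}$ acts on formal functions, and $\omega_{p,n}$ is regular at lattice points.

\subsection{Specialization}
At a lattice point, $\eta$ is a nonzero convergent product, $V$ is nonzero, and $E$ is the monomial $\prod_a(\tau^{a-N}x_a)^{m_a}$. So Corollary \ref{Monic} defines $F$ there.

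\begin{thm}\label{SpecThm}
For compatible $\la$ we have $F(X|S_\la)=C_\la P_\la$, where
\[
C_\la:=\frac{\eta(S_\la)}{V(S_\la)}\,\tau^{-\sum_a(N-a)m_a}\,q^{-\sum_ii|\la^{(i)}|}.
\]
For all $p$ and $n$, the formal function $F$ satisfies
\begin{equation}\label{Bispec}
D_{p,n}(X)F=e_n\big[q^{p^*}S^{(p^*)}\big]F,\qquad D_{p,n}(S)F=e_n\big[q^{p^*}X^{(p^*)}\big]F .
\end{equation}
\end{thm}

\begin{proof}
By \eqref{Compare} and Theorem \ref{OSWThm}, $P_\la$ solves \eqref{Eigen} at $S=S_\la$. In the coloring $j$, the coefficient of $\prod_ax_a^{m_a}$ in $V(X)P_\la$ is $q^{\sum_ii|\la^{(i)}|}$, by the bialternant formula for Schur polynomials. The first statement follows from Corollary \ref{Unique}.

Fix the coloring of $S$. Each coefficient of $\big(D_{p,n}-e_n[q^{p^*}S^{(p^*)}]\big)\Psi$ is a rational function of $s$ that is regular at lattice points. It vanishes at every $S_\la$ with this coloring. These points include all lattice points with $m_1>\cdots>m_N\ge0$, so they are Zariski dense. This proves the first equation in \eqref{Bispec}. The second follows from the first, applied to the reversed vector $(N_{r-1},\ldots,N_0)$, and Theorem \ref{DualThm}.
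\end{proof}

\subsection{Pieri rules}
Let $\gamma$ be the compatible $r$-core, so that $P_\gamma=1$. Set
\[
\tP_\la:=\frac{C_\la}{C_\gamma}P_\la .
\]
The infinite products in $C_\la/C_\gamma$ cancel up to finitely many factors.

\begin{thm}\label{PieriThm}
For compatible $\la$,
\[
e_n\big[q^{p^*}X^{(p^*)}\big]\,\tP_\la=\sum_\nu\omega_{p,n}(S_\la,S_\nu)\,\tP_\nu ,
\]
where the sum is over compatible partitions $\nu$. Moreover, $\omega_{p,n}(S_\la,S')=0$ if $S'$ is not of the form $S_\nu$.
\end{thm}

\begin{proof}
Write $F=\eta(S)V(S)^{-1}\Psi$ in the second equation of \eqref{Bispec}, and divide by $\eta(S)$. Coefficient by coefficient, this is an identity of rational functions of $s$ that are regular at lattice points. We may therefore set $S=S_\la$, and we obtain
\[
e_n\big[q^{p^*}X^{(p^*)}\big]F(X|S_\la)=\sum_{S'}\omega_{p,n}(S_\la,S')F(X|S').
\]
The nonzero series $F(X|S')$, for distinct lattice points $S'$, have distinct joint eigenvalues. They are therefore linearly independent. The left side is a color-symmetric polynomial, so it is a combination of the $F(X|S_\nu)$. Hence no other $S'$ occurs.
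\end{proof}

For $n=1$ the rule is $e_1[X^{(p^*)}]\tP_\la=\sum_v\omega_p(S_\la,v)\tP_{\nu(v)}$, where $v$ runs over the $p$-chains of $S_\la$ and $S_{\nu(v)}=(S_\la)_v$. Each coefficient is a single product.

\begin{ex}
Let $r=3$ and $N_\bullet=(2,1,0)$. The core is $\gamma=(3,1,1)$, and
\[
S_\gamma=\big((Q\tau^2,2),\,(\tau,2),\,(1,1)\big).
\]
Take $p=1$. A chain starts with $v_1=1$, and its weight vanishes unless it removes $\tau$ from color $2$. The one remaining chain has weight $\tau$ and leads to $\big((Q\tau^2,2),(Q\tau,1),(1,2)\big)=S_{(3,3,2)}$. So the rule states that $x^{(1)}=\tau\tP_{(3,3,2)}$, where $x^{(1)}$ is the variable of color $1$. Indeed $\eta/V$ takes the same value at these two alphabets, so $C_{(3,3,2)}/C_\gamma=(q\tau)^{-1}$, while $P_{(3,3,2)}=qx^{(1)}$.
\end{ex}

\subsection{Evaluation duality}
We end by recovering, in finitely many variables, the duality of Romero and Wen \cite{RW1}. Let $\mu$ be compatible with the reversed vector $(N_{r-1},\ldots,N_0)$, whose core we call $\gamma'$. Then $S_\mu$ has $N_i$ variables of color $i$, so $\tP_\la$ can be evaluated at $S_\mu$, and $\tP_\mu$ at $S_\la$.

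\begin{cor}
We have $\tP_\la(S_{\gamma'})=1$ and $\tP_\la(S_\mu)=\tP_\mu(S_\la)$.
\end{cor}

\begin{proof}
Define a linear functional on color-symmetric polynomials by $\ell(\tP_\la)=\tP_\mu(S_\la)$. Apply Theorem \ref{PieriThm}, and then Theorem \ref{OSWThm} for $\tP_\mu$. This gives $\ell(ef)=e(S_\mu)\ell(f)$ for every elementary symmetric polynomial $e$ in the variables of one color. These generate the ring, so $\ell(f)=f(S_\mu)\ell(1)$. That is,
\[
\tP_\mu(S_\la)=\tP_\la(S_\mu)\,\tP_\mu(S_\gamma).
\]
Taking $\mu=\gamma'$ gives $\tP_\la(S_{\gamma'})=1$. The same statement for the reversed vector is $\tP_\mu(S_\gamma)=1$, and the corollary follows.
\end{proof}

\end{document}
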